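\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\D}{{\mathbb D}^{(\nu)}}
\newcommand{\step}[1]{\vskip8pt\noindent{\bf Step #1.}}

\begin{document}

\title[Distributed-order Cauchy problems: a short proof]
{\bf A short proof for distributed-order fractional Cauchy problems
on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meerschaert, Nane and Vellaisamy showed that a killed diffusion, run
on the clock of an inverse subordinator, gives the unique classical
solution of a distributed-order fractional Cauchy problem on a bounded
domain. We give a short proof by real-variable methods.
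Differentiability in time, with the required bound, comes from
comparing two convolution identities through the inequality
$-tw'(t)\le w(t)$ for the memory kernel $w$. The mixing measure need
not have a density, and the hypothesis on the eigenfunction expansion
of $Lf$, where $f$ is the initial function and $L$ the generator, is
weakened to boundedness of $Lf$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Meerschaert,
Nane and Vellaisamy \cite[Theorems 4.1 and 4.6]{MNV}, on the equation
$\D u=Lu$ in a bounded domain with zero boundary values. Here $L$
generates a diffusion $X(t)$, and $\D$ is an average of Caputo
derivatives over their order $\beta\in(0,1)$. Such equations describe
particles that are held in traps for times having a mixture of
power-law tails \cite{MS06}. The theorem says that there is a unique
classical solution, and that it is obtained by evaluating the killed
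diffusion at the inverse $E_t$ of a suitable subordinator. For a single
order $\beta$, the representation goes back to Baeumer and Meerschaert
\cite{BM}, and bounded domains were treated in \cite{MNV09}.

The delicate point is regularity in time. The operator $\D$ convolves
$\partial_tu$ with a singular kernel $w$, so one has to show that
$\partial_tu$ exists and control it near $t=0$. For a single order, the
scaling $E_t=t^\beta E_1$ in law supplies the derivative, but a mixture
of orders has no such scaling. In \cite{MNV} the derivative is
estimated one eigenfunction at a time, using a contour integral formula
of Kochubei \cite{K08} for smooth mixing densities, and the resulting
series is then differentiated term by term.

Later work provides two other routes to time regularity, both resting
on complex analysis. Kochubei \cite{K11} deduces complete monotonicity
of $t\mapsto\E[e^{-\lambda E_t}]$ from the theory of complete Bernstein
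functions, and Mijena and Nane \cite{MN} continue the solution
analytically to a sector. The most direct treatment known to us is that
of Chen \cite{Chen}, for general subordinators and semigroups. Chen
places the time derivative outside the memory integral, and his theorem
asserts differentiability of $u$ itself only when the subordinator has
a drift. The extra work needed for the form used in \cite{MNV}, and by
Toaldo \cite{Toaldo}, is pointed out in \cite[Remark 2.4(ii)]{Chen}.
For a recent account of the subject, see Bio\v{c}i\'c and Toaldo
\cite{BT}.

In this paper, the inequality $-tw'(t)\le w(t)$ takes the place of
scaling. It allows us to compare two known identities: the formula for
the law of $E_t$ in \cite{MS08,Chen}, and Steutel's size-bias equation
for infinitely divisible laws \cite[Theorem 51.1]{Sato}. Each is
rederived below by matching Laplace transforms on the positive real
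axis. The comparison yields one scalar lemma, which contains the
differentiability, the bound and the equation. As in \cite{Chen}, we
then average the semigroup as a whole, so the eigenfunction series of
the solution is never differentiated. On the spatial side we use the
same textbook facts as \cite{MNV}, namely the heat kernel expansion and
the $C^{1,\alpha}$ estimate for the Dirichlet problem. The last section
gives an extension and further attributions.

\section{Killed diffusions on bounded domains}\label{sec2}

Let $D\subset\rd$ be a bounded domain with $\partial D\in C^{1,\alpha}$
for some $0<\alpha<1$, and let
\[
Lz=\sum_{i,j=1}^d\frac{\partial}{\partial x_j}
\Bigl(a_{ij}\frac{\partial z}{\partial x_i}\Bigr),
\]
where the matrix $(a_{ij})$ is symmetric and uniformly elliptic, with
entries in $C^\alpha(\bar D)$. Since the coefficients need not be
differentiable, the outer derivative is taken in the sense of
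distributions. The Dirichlet realization $L_D$ is self-adjoint on
$D(L_D)=\{z\in H_0^1(D):Lz\in L^2(D)\}$. There is an orthonormal basis
$\{\phi_n\}$ of $L^2(D)$ with $L_D\phi_n=-\lambda_n\phi_n$ and
$0<\lambda_1\le\lambda_2\le\cdots$. Write $\bar z(n)=\int_Dz\phi_n\,dx$.
By self-adjointness, for $z,q\in L^2(D)$,
\begin{equation}\label{spectral}
z\in D(L_D)\text{ and }Lz=q
\quad\Longleftrightarrow\quad
\bar q(n)=-\lambda_n\bar z(n)\text{ for all }n.
\end{equation}

We quote two standard facts. First, if $z\in D(L_D)$ and
$Lz\in L^\infty(D)$, then $z$ has a version in $C^{1,\alpha}(\bar D)$
that vanishes on $\partial D$, and
\begin{equation}\label{elliptic}
\|z\|_{C^{1,\alpha}(\bar D)}\le C_0\|Lz\|_\infty ,
\end{equation}
where $C_0$ depends only on $D$, $L$ and $\alpha$; see
\cite[Theorems 8.16, 8.33 and 8.34]{GT}. We always use this version.

Second, let $X(t)$ be the continuous Markov process with generator $L$,
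which is a Brownian motion when $L=\Delta$, and let
$\tau_D(X)=\inf\{l\ge0:X(l)\notin D\}$. For bounded Borel $z$ and
$l>0$, the killed semigroup satisfies
\begin{equation}\label{heat}
T_D(l)z(x):=\E_x[z(X(l))I(\tau_D(X)>l)]
=\sum_{n=1}^\infty e^{-\lambda_nl}\bar z(n)\phi_n(x).
\end{equation}
Each $\phi_n$ is bounded, so that \eqref{elliptic} applies to it, and
the series converges uniformly on $[l_0,\infty)\times\bar D$ for every
$l_0>0$; see \cite[Theorem 2.1.4 and Corollary 3.2.8]{Davies}. Thus
$T_D(l)z(x)$ is continuous on $(0,\infty)\times\bar D$ and bounded by
$\|z\|_\infty$.

If $f\in D(L_D)$ and $Lf\in L^\infty(D)$, it follows that
\begin{equation}\label{dynkin}
T_D(l)f(x)=f(x)+\int_0^lT_D(r)Lf(x)\,dr,\qquad l\ge0,\ x\in\bar D.
\end{equation}
Indeed, by \eqref{spectral} and \eqref{heat}, the integral over
$[l_0,l]$ equals $T_D(l)f(x)-T_D(l_0)f(x)$. As $l_0\downarrow0$ we have
$T_D(l_0)f(x)\to f(x)$, since $f$ and the paths of $X$ are continuous
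and $f=0$ on $\partial D$.

\section{Distributed order derivatives and inverse subordinators}
\label{sec3}

Let $\mu$ be any nonzero finite measure on an interval
$[\beta_0,\beta_1]\subset(0,1)$, and set
$\nu(d\beta)=\Gamma(1-\beta)\mu(d\beta)$. Define
\[
w(t)=\int t^{-\beta}\mu(d\beta),\qquad
v(t)=-tw'(t)=\int\beta t^{-\beta}\mu(d\beta),
\]
and $\psi(s)=\int s^\beta\nu(d\beta)$. A tilde denotes the Laplace
transform of a function or a measure on $(0,\infty)$, evaluated at real
$s>0$. Since $t^{-\beta}$ has transform $\Gamma(1-\beta)s^{\beta-1}$,
\begin{equation}\label{kernels}
\tilde w(s)=\psi(s)/s,\qquad \tilde v(s)=\psi'(s),\qquad 0\le v\le w.
\end{equation}
Put $k(t)=t^{\beta_0-1}+t^{\beta_1-1}$. Integrating the inequality
$t^{1-\beta}\ge1/k(t)$ against $\mu$ gives
\begin{equation}\label{kbound}
\frac1{tw(t)}\le\frac{k(t)}{\mu([\beta_0,\beta_1])}.
\end{equation}

Call a function on $(0,\infty)$ \emph{tame} if it is locally bounded,
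and integrable near $0$. The functions $w$, $v$ and $k$ are tame.
\emph{The convolution of two tame functions is continuous on
$(0,\infty)$.} To see this near $t_0>0$, discard the values of both
functions beyond $2t_0$ and split each at $t_0/3$. The convolution of
the two initial pieces vanishes near $t_0$. Each of the other three
terms convolves an $L^1$ function with a bounded one, and so is
continuous.

The distributed-order derivative of a function $U$ with tame derivative
is, by Fubini's theorem,
\begin{equation}\label{Ddef}
\D U(t):=\int\biggl[\frac1{\Gamma(1-\beta)}\int_0^t
\frac{U'(r)\,dr}{(t-r)^\beta}\biggr]\nu(d\beta)=(w*U')(t),
\end{equation}
and all of these integrals converge absolutely.

Let $W_l$ be the driftless subordinator whose L\'evy measure has tail
$w$, so that $\E[e^{-sW_l}]=e^{-l\psi(s)}$, and let
$E_t=\inf\{l:W_l>t\}$. The L\'evy measure is infinite, so $W$ is
strictly increasing. Hence $E_t$ is continuous and nondecreasing, with
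$E_0=0$ and $0<E_t<\infty$ for $t>0$. Directly from the definition,
\begin{equation}\label{inverse}
\{E_t>l\}\subset\{W_l\le t\}\subset\{E_t\ge l\}.
\end{equation}
For a measure $\sigma$ on $(0,\infty)$ we write
$(w*\sigma)(t)=\int_{(0,t)}w(t-y)\sigma(dy)$, and we set
\[
g(t,l)=\int_{(0,t)}w(t-y)\,\PP(W_l\in dy).
\]

The next lemma is the heart of the proof. Its last identity shows in
particular that $g(t,\cdot)$ is the density of $E_t$ for every $t>0$.

\begin{lemma}\label{key}
Let $G$ be bounded and continuous on $(0,\infty)$, and let
$U(t)=\E\int_0^{E_t}G(l)\,dl$. Then $U\in C^1(0,\infty)$, and for every
$t>0$,
\begin{gather}
|U(t)|\le\frac{\|G\|_\infty}{w(t)},\qquad
|U'(t)|\le\frac{\|G\|_\infty}{tw(t)},\label{bounds}\\
\D U(t)=\E[G(E_t)]=\int_0^\infty G(l)g(t,l)\,dl.\label{equation}
\end{gather}
\end{lemma}

\begin{proof}
For a Borel function $H\ge0$ bounded by a polynomial, define a measure
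on $(0,\infty)$ by
\[
\sigma_H(dt)=\int_0^\infty H(l)\,\PP(W_l\in dt)\,dl,
\quad\text{so that}\quad
\tilde\sigma_H(s)=\int_0^\infty H(l)e^{-l\psi(s)}dl<\infty .
\]
By \eqref{inverse}, $\sigma_H(0,t]=\E\int_0^{E_t}H(l)\,dl$. Writing
$lH$ for the function $l\mapsto lH(l)$, we claim that
\begin{align}
\E[H(E_t)]&=(w*\sigma_H)(t)\quad\text{for almost every }t,\label{A}\\
t\,\sigma_H(dt)&=(v*\sigma_{lH})(t)\,dt.\label{B}
\end{align}
It suffices to match Laplace transforms \cite[Section XIII.1]{Feller}.
If $\Theta$ is an exponential time of rate $s$, independent of $W$,
then $\PP(W_l\le\Theta)=e^{-l\psi(s)}$. So by \eqref{inverse},
$E_\Theta$ is exponential with rate $\psi(s)$. The two left sides
therefore have transforms
\[
\frac1s\,\E[H(E_\Theta)]=\frac{\psi(s)}s\,\tilde\sigma_H(s)
\qquad\text{and}\qquad
-\frac d{ds}\tilde\sigma_H(s)=\psi'(s)\,\tilde\sigma_{lH}(s).
\]
By \eqref{kernels}, these are the transforms of the right sides.

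Now use $v\le w$ in \eqref{B}, and then apply \eqref{A} to $lH$. This
gives
\begin{equation}\label{C}
\sigma_H(dt)\le t^{-1}\,\E[E_tH(E_t)]\,dt .
\end{equation}
Since $w$ is decreasing, \eqref{A} with $H=1$ also gives
\begin{equation}\label{mean}
w(t)\,\E[E_t]=w(t)\,\sigma_1(0,t]\le(w*\sigma_1)(t)=1
\end{equation}
for almost every $t$. The inequality $w(t)\E[E_t]\le1$ extends to all
$t>0$ because $w$ is continuous and $\E[E_t]$ is monotone. This proves
the first bound in \eqref{bounds}.

Suppose that $G\ge0$, so that $U(t)=\sigma_G(0,t]$. The function
$\E[E_t^2]$ is nondecreasing, and it is finite because
$\E[E_\Theta^2]<\infty$. By \eqref{C}, the locally finite measure
$\sigma_{lG}$ thus has a tame density, and so $v*\sigma_{lG}$ is
continuous. By \eqref{B}, $U\in C^1(0,\infty)$, and then \eqref{C} and
\eqref{mean} give
\[
0\le U'(t)\le\|G\|_\infty/(tw(t)).
\]
The density $U'$ of $\sigma_G$ is tame, so $w*\sigma_G=w*U'$ is
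continuous. So is $\E[G(E_t)]$, by dominated convergence. Hence
\eqref{A} holds for $H=G$ at every $t>0$. This is the first equality in
\eqref{equation}, and the second is Tonelli's theorem applied to
$w*\sigma_G$. For general $G$, subtract the results for $G^+$ and
$G^-$.
\end{proof}

\begin{remark}
For a single order $\beta$ we have $v=\beta w$, and \eqref{B} becomes
$tU'(t)=\beta\,\E[E_tG(E_t)]$. This is just what one gets by
differentiating the scaling relation $E_t=t^\beta E_1$, and \eqref{C}
is the part of it that survives mixing. Taking
$G(l)=-\lambda e^{-\lambda l}$ in the lemma, we see that
\[
h(t,\lambda):=\E[e^{-\lambda E_t}]
\]
satisfies $\D h=-\lambda h$ and $|\partial_th|\le\lambda/(tw(t))$. By
\eqref{kbound}, this recovers \cite[Lemmas 3.1 and 3.2]{MNV}, up to the
value of the constant.
\end{remark}

\section{Classical solutions of the Cauchy problem}\label{sec4}

Let $D_\infty=(0,\infty)\times D$. We look for solutions in the class
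$\mathcal H$ of bounded continuous functions $u$ on
$[0,\infty)\times\bar D$ such that $u(t,\cdot)\in C^1(\bar D)$ for each
$t>0$, $Lu\in C(D_\infty)$, and $\partial_tu$ exists on $D_\infty$ with
\[
|\partial_tu(t,x)|\le k(t)b(x)\quad\text{for some }b\in L^\infty(D).
\]
This is the solution class of \cite{MNV}. The function called $k$ there
is bounded above and below by constant multiples of ours, and the
constants can be absorbed into $b$.

\begin{theorem}\label{main}
Let $D$, $L$ and $X$ be as in Section \ref{sec2}, and let $\mu$ and
$E_t$ be as in Section \ref{sec3}, with $W$ independent of $X$. Suppose
that $f\in D(L_D)$ and $Lf\in L^\infty(D)$. Then the problem
\begin{equation}\label{problem}
\begin{aligned}
\D u(t,x)&=Lu(t,x), && x\in D,\ t>0,\\
u(t,x)&=0, && x\in\partial D,\ t\ge0,\\
u(0,x)&=f(x), && x\in D,
\end{aligned}
\end{equation}
has exactly one solution in $\mathcal H$. For $t>0$ it is given by
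\begin{align}
u(t,x)&=\E_x[f(X(E_t))I(\tau_D(X)>E_t)]\notag\\
&=\E_x[f(X(E_t))I(\tau_D(X(E))>t)]\notag\\
&=\int_0^\infty T_D(l)f(x)g(t,l)\,dl
=\sum_{n=1}^\infty\bar f(n)\phi_n(x)h(t,\lambda_n).\label{formula}
\end{align}
The series converges in $L^2(D)$. If the eigenfunction expansion of
$Lf$ converges uniformly, then the series converges in
$C^{1,\alpha}(\bar D)$, uniformly in $t\ge0$. If that expansion
converges absolutely, so does the series. Finally, when $L=\Delta$, we
have $u(t,\cdot)\in C^2(D)$ for every $t>0$.
\end{theorem}

\begin{proof}
Define
\[
u(t,x)=\E[T_D(E_t)f(x)],\qquad q(t,x)=\E[T_D(E_t)Lf(x)].
\]
Since $E_t$ is continuous, and positive for $t>0$, dominated
convergence shows that $u$ and $q$ are bounded and continuous on
$(0,\infty)\times\bar D$. Also $|q|\le\|Lf\|_\infty$. We will show that
both sides of the equation in \eqref{problem} equal $q$.

\step{1} We begin with the time variable. Fix $x\in\bar D$ and let
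$G(l)=T_D(l)Lf(x)$. By \eqref{dynkin},
$u(t,x)=f(x)+\E\int_0^{E_t}G(l)\,dl$. Lemma \ref{key} gives $\D u=q$,
together with
\begin{equation}\label{timebounds}
|u(t,x)-f(x)|\le\frac{\|Lf\|_\infty}{w(t)},\qquad
|\partial_tu(t,x)|\le\frac{\|Lf\|_\infty}{tw(t)}.
\end{equation}
As $w(0+)=\infty$, the first bound shows that $u$ is continuous up to
$t=0$, where it equals $f$. By \eqref{kbound}, the second is the bound
required in $\mathcal H$.

\step{2} Next we treat the space variable. By \eqref{heat} and Fubini's
theorem,
\begin{equation}\label{coeff}
\bar u(t,n)=h(t,\lambda_n)\bar f(n),\qquad
\bar q(t,n)=h(t,\lambda_n)\overline{Lf}(n)=-\lambda_n\bar u(t,n).
\end{equation}
So $u(t,\cdot)\in D(L_D)$ and $Lu=q$, by \eqref{spectral}. By
\eqref{elliptic}, $u(t,\cdot)$ vanishes on $\partial D$ and
\begin{equation}\label{spacebound}
\sup_{t\ge0}\|u(t,\cdot)\|_{C^{1,\alpha}(\bar D)}\le C_0\|Lf\|_\infty .
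\end{equation}
Thus $u$ belongs to $\mathcal H$ and solves \eqref{problem}.

\step{3} We now read off the formulas for $u$. The first follows from
independence. The second follows from the first, because $E$ maps
$[0,t]$ onto $[0,E_t]$, so that both indicators describe the event
$X([0,E_t])\subset D$. The third holds because $g(t,\cdot)$ is the
density of $E_t$, and the fourth, in $L^2(D)$, is \eqref{coeff}.

Let $f_N=\sum_{n\le N}\bar f(n)\phi_n$. Then $Lf_N$ is the $N$th
partial sum of the expansion of $Lf$, and $u_N=\E[T_D(E_t)f_N]$ is the
$N$th partial sum of the series in \eqref{formula}. Applying
\eqref{spacebound} to $f-f_N$ gives
\[
\sup_{t\ge0}\|u(t,\cdot)-u_N(t,\cdot)\|_{C^{1,\alpha}(\bar D)}
\le C_0\|Lf-Lf_N\|_\infty,
\]
which proves the claim about uniform convergence. The claim about
absolute convergence follows from
$|\bar f(n)h(t,\lambda_n)|\le\lambda_1^{-1}|\overline{Lf}(n)|$.

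\step{4} For uniqueness, let $z$ be the difference of two solutions in
$\mathcal H$. For $t>0$, the function $z(t,\cdot)$ lies in
$C^1(\bar D)$ and vanishes on $\partial D$, so it lies in $H_0^1(D)$.
Moreover $Lz=w*\partial_tz$ belongs to $L^\infty(D)$. Hence
$z(t,\cdot)\in D(L_D)$. Fix $n$ and let
$\eta(t)=\int_D\partial_tz(t,x)\phi_n(x)\,dx$, which is bounded by a
multiple of $k(t)$. Fubini's theorem and \eqref{spectral} give
\[
\bar z(t,n)=\int_0^t\eta(r)\,dr,\qquad
(w*\eta)(t)=-\lambda_n\bar z(t,n).
\]
Taking Laplace transforms, $(\psi(s)+\lambda_n)\tilde\eta(s)=0$ for all
$s>0$. So $\bar z(t,n)=0$ for all $t$ and $n$, and $z=0$ by continuity.

\step{5} It remains to prove the $C^2$ assertion. Fix $t>0$ and a ball
in $D$. For $x,x'$ in this ball with $0<\delta=|x-x'|<\min(1,t/2)$, let
$y(r)=u(r,x)-u(r,x')$. With constants $C$ that do not depend on $x$ and
$x'$, we have $|y|\le C\delta$ on $[0,t]$ by \eqref{spacebound}, and
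$|y'|\le C$ on $[t/2,t]$ by \eqref{timebounds}. By Step 1,
\[
q(t,x)-q(t,x')=\int_0^tw(t-r)y'(r)\,dr .
\]
Split the integral at $t-\delta$, and integrate by parts on
$[0,t-\delta]$. Since $w$ is monotone, this gives
\[
|q(t,x)-q(t,x')|\le2w(\delta)\sup_{[0,t]}|y|+C\int_0^\delta w(r)\,dr
\le C'\delta^{1-\beta_1}.
\]
Thus $q(t,\cdot)$ is bounded and locally H\"older continuous, so its
Newtonian potential is in $C^2(D)$ and has Laplacian $q(t,\cdot)$
\cite[Lemma 4.2]{GT}. When $L=\Delta$, the function $u(t,\cdot)$
differs from this potential by a weakly harmonic function, which is
smooth by Weyl's lemma.
\end{proof}

\begin{remark}
Theorem \ref{main} contains Theorems 4.1 and 4.6 of \cite{MNV}. There,
$\mu$ has a $C^1$ density with support $[\beta_0,\beta_1]\subset(0,1)$,
and $f\in D(L_D)\cap C^1(\bar D)\cap C^2(D)$ is such that the expansion
of $Lf$ converges uniformly and absolutely. Then $Lf$ is a uniform limit
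of functions in $C(\bar D)$, so it is bounded and continuous, and all
parts of Theorem \ref{main} apply. In that case $q(t,x)\to Lf(x)$ as
$t\downarrow0$ for $x\in D$, so the equation also extends to $t=0$ by
continuity.

For coefficients that are only H\"older continuous, the conclusion
$u(t,\cdot)\in C^2(D)$ is not available. When $d=1$, the function
$a\,\partial_xu$ is $C^1$ in $x$, so $\partial_x^2u$ cannot exist at a
point where $\partial_xu\ne0$ and $a$ is not differentiable.
\end{remark}

\begin{remark}
For $L=\Delta$, every $f\in C_c^2(D)$ gives a classical solution, in
any dimension. The existence statement in \cite[Corollary 4.4]{MNV}
asks for $f\in C_c^{2m}(D)$ with $m>1+3d/4$. Theorem \ref{main} also
allows atoms in $\mu$, without the assumed bounds on $\partial_th$ under
which they are treated in \cite[Section 5]{MNV}.
\end{remark}

\section{Extensions and open questions}\label{sec5}

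The power-law form of $w$ entered Lemma \ref{key} only through the
inequality $v\le w$. The same argument therefore applies to other
memory kernels.

\begin{lemma}\label{general}
Let $W$ be a driftless subordinator whose L\'evy measure is infinite
and has a density $\pi$, and let $w(t)=\int_t^\infty\pi(y)\,dy$.
Suppose that $t\pi(t)\le Kw(t)$ for some constant $K$ and all $t>0$.
Then Lemma \ref{key} holds with $w*U'$ in place of $\D U$, and with the
bound on $U'$ multiplied by $K$.
\end{lemma}

\begin{proof}
Let $\psi$ be the Laplace exponent of $W$ and put $v(t)=t\pi(t)$. Again
$\tilde w=\psi/s$ and $\tilde v=\psi'$. The function $w$ is continuous,
nonincreasing and tame, and it is positive because $t^Kw(t)$ is
nondecreasing. Since $v\le Kw$, the function $v$ is tame as well. The
proof of Lemma \ref{key} now applies, with a factor $K$ on the right
side of \eqref{C}.
\end{proof}

The hypothesis holds with $K=1$ for every nonzero mixing measure on
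$(0,1)$ such that $\int(1-\beta)^{-1}\mu(d\beta)<\infty$. This includes
the ultraslow models of \cite{MS06}, in which the orders accumulate at
zero.

We close by relating the ingredients to the literature. The density
$g(t,l)$ was identified by Meerschaert and Scheffler
\cite[Theorem 3.1]{MS08}, and Chen \cite[Lemma 2.1]{Chen} proves the
equivalent of \eqref{A} by Laplace transforms. The measures $\sigma_H$
appear, through their densities, in the work of Chen, Kim, Kumagai and
Wang \cite{CKKW} on time fractional Poisson equations. The bound
\eqref{mean} is a form of a standard renewal estimate; compare
\cite[Proposition III.1]{Bertoin}. Identity \eqref{B} is Steutel's
equation for the law of $W_l$, integrated against $H(l)\,dl$; see
\cite[Section 11]{AGK} for its interpretation by size bias. Equations
of this type were used by Sato and Yamazato \cite{SY} to study the
smoothness of self-decomposable densities. Differentiating a transform
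in order to control $t\,\partial_tu$ is also familiar, in the complex
half-plane, from the theory of parabolic Volterra equations
\cite[Section 3]{Pruss}. The exit time identity in Step 3 and the
projection argument in Step 4 follow \cite{MNV}. The step that we have
not found elsewhere is the comparison \eqref{C}, and its use to obtain
the classical solution directly.

Two questions are left aside here. The condition in Lemma
\ref{general} is sufficient for $U$ to be continuously differentiable,
and we do not know the weakest condition on the L\'evy measure that
will do. Also, Step 1 uses only \eqref{dynkin} and the boundedness and
continuity of $l\mapsto T_D(l)Lf(x)$, so it applies equally to killed
jump processes with these properties. The spatial regularity of the
solution then depends on which substitute for \eqref{elliptic} the
generator admits.

\end{document}
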